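# On logarithmic terms of the Poisson and harmonic Bergman kernels and algebraicity of Green functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the harmonic analogue of the Ramadanov conjecture in all even dimensions $n\ge4$, and in odd dimensions we reduce it to boundaries with at most two principal curvatures. For every $n\ge3$ we show that a smooth bounded domain with a semialgebraic Green function is bounded by spheres.

## 1. Introduction

By Fefferman's theorem [F], the boundary singularity of the Bergman kernel of a strictly pseudoconvex domain consists of a pole and a logarithmic term. Ramadanov [R] conjectured that the absence of this term characterizes the ball. In $\mathbb C^2$ its absence forces the boundary to be spherical [G], while in higher dimensions there are counterexamples among domains in complex manifolds [EZ].

Engliš [E] obtained similar expansions for the Poisson kernel and the harmonic Bergman kernel of a smooth domain in $\mathbb R^n$. He observed that the logarithmic term of the Poisson kernel is absent for balls, half-spaces and all planar domains, and he gave examples in $\mathbb R^3$ where it is present. This raises the harmonic Ramadanov problem: for $n\ge3$, must a boundary without logarithmic term be spherical? We know of no dimension in which a solution has been published.

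We answer the question affirmatively, locally and for both kernels, in every even dimension (Theorem 1). We do not settle it in odd dimensions. There we show that a counterexample can have at most two distinct principal curvatures at each point (Theorem 2). In every dimension $n\ge3$ we prove that these kernels, and the Green function, can be semialgebraic only for domains bounded by spheres (Theorem 3). The corresponding holomorphic statement was proved for strictly pseudoconvex domains in $\mathbb C^2$ by Ebenfelt, Xiao and Xu [EXX].

The method is arithmetic. The Taylor coefficients of the logarithmic term are spherical means of polynomials. We determine the leading parts of these polynomials on the complex cone $\xi_1^2+\dots+\xi_{n-1}^2=0$. We then show that, at an order comparable to $p^2$, the mean of the leading part has a higher power of the prime $p$ in its denominator than all the other terms.

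Section 2 contains the statements. The symbols of the two kernels are studied in section 3, and the arithmetic lemmas are proved in section 4. Sections 5 and 6 complete the proofs.

## 2. The results

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded domain with $C^\infty$ boundary and inner unit normal $\nu$. Put $d=n-1$. We denote by $P(x,y)$ the Poisson kernel of $\Omega$, and by $H(x,y)$ the reproducing kernel of the space of harmonic functions in $L^2(\Omega)$. Near the boundary diagonal, the expansions of [E] have the form

$$
\begin{aligned}
P(x,y)&=\operatorname{dist}(x,\partial\Omega)\Bigl[\,|x-y|^{-n}F_P\Bigl(y,|x-y|,\tfrac{x-y}{|x-y|}\Bigr)+G_P(x,y)\log|x-y|\Bigr],\\
H(x,y)&=|x-\tilde y|^{-n}F_H\Bigl(x,y,|x-\tilde y|,\tfrac{x-\tilde y}{|x-\tilde y|}\Bigr)+G_H(x,y)\log|x-\tilde y|.
\end{aligned}\tag{2.1}
$$

Here $\tilde y$ is the reflection of $y$ in $\partial\Omega$, and $F_P,F_H,G_P,G_H$ are smooth. We shall use only the *boundary kernels*

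$$
k_P(x,y)=-\partial_{\nu_x}P(x,y),\qquad k_H(x,y)=H(x,y),\qquad x,y\in\partial\Omega,\quad x\ne y.\tag{2.2}
$$

**Definition 1.** The kernel $P$ is *log-free* at $x\in\partial\Omega$ if, in a chart of $\partial\Omega$ centred at $x$, the function $k_P(x,\cdot)$ has a complete asymptotic expansion in homogeneous functions of degrees $-n,1-n,2-n,\dots$. The same definition applies to $H$, with $k_H$ in place of $k_P$.

This property does not depend on the chart. It holds whenever the corresponding coefficient $G_P$ or $G_H$ in (2.1) vanishes to infinite order at $(x,x)$.

**Theorem 1.** *Let $n\ge4$ be even and let $U$ be a connected open subset of $\partial\Omega$. The following conditions are equivalent:*

1. *$P$ is log-free at every point of $U$;*
2. *$H$ is log-free at every point of $U$;*
3. *$U$ lies in a sphere or a hyperplane.*

**Corollary.** *Let $n\ge4$ be even and let $\partial\Omega$ be connected. If one of the expansions (2.1) has no logarithmic term, then $\Omega$ is a ball.*

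No analyticity, convexity or symmetry is assumed. Spherical shells satisfy condition (3), which is the reason for the connectedness assumption.

**Theorem 2.** *Let $n\ge5$ be odd, and suppose that one of the kernels $P$, $H$ is log-free at every point of an open set $U\subset\partial\Omega$. Then at every non-umbilic point of $U$ there are exactly two distinct principal curvatures, and both have odd multiplicity.*

The hypersurfaces not excluded by Theorem 2 include the hypersurfaces of revolution. We leave this case open.

Recall that a function is semialgebraic if its graph is a semialgebraic set.

**Theorem 3.** *Let $n\ge3$. If the Green function, the Poisson kernel or the harmonic Bergman kernel of $\Omega$ is semialgebraic, then every component of $\partial\Omega$ is a sphere. In particular, $\Omega$ is a ball if $\partial\Omega$ is connected.*

## 3. Boundary operators and the main equations

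Let $K$ be the operator of harmonic extension from $\partial\Omega$ to $\Omega$. Let $\Lambda=-\partial_\nu K$ be the Dirichlet-to-Neumann operator, and put $M=K^*K$. We use the following standard facts [B], [LU], [E].

- $\Lambda$ and $M$ are classical elliptic pseudodifferential operators on $\partial\Omega$, with principal symbols $|\xi|$ and $1/(2|\xi|)$. They depend smoothly on the parameter in a smooth family of domains.
- $M$ is invertible on $C^\infty(\partial\Omega)$, and $KM^{-1}K^*$ is the harmonic Bergman projection.

Thus, off the diagonal, $k_P$ and $k_H$ are the Schwartz kernels of $\Lambda$ and $M^{-1}$. From now on $A$ denotes either $\Lambda$ or $\frac12M^{-1}$.

Let $a\sim\sum_{j\ge0}a_{1-j}$ be the symbol of $A$ in a chart. The Fourier transforms of homogeneous functions [H, §§3.2, 7.1] give the expansion of its kernel:

$$
k(0,x)\sim\sum_{j\ge0}k_j(x)-\frac{\log|x|}{(2\pi)^d}\sum_{j\ge n}\int_{|\xi|=1}a_{1-j}(0,\xi)\,\frac{(-ix\cdot\xi)^{j-n}}{(j-n)!}\,dS(\xi),\tag{3.1}
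$$

where $k_j$ is homogeneous of degree $j-n$. Denote by $\langle\,\cdot\,\rangle$ the mean over the unit sphere of $\mathbb R^d$. If the kernel is log-free at the origin of the chart, then (3.1) gives

$$
\langle a_{1-j}(0,\cdot)\,G\rangle=0\quad\text{for all forms }G\text{ with }\deg G\le j-n,\ \ \deg G\equiv j-n \pmod 2.\tag{3.2}
$$

Here a form is a homogeneous polynomial. The lower degrees are obtained by multiplying $G$ by powers of $|\xi|^2$.

Write $\partial\Omega$ locally as the graph of a function $h$ over an open subset of $\mathbb R^d$, and identify boundary points with their projections. Fix such a point $y$ and an orthonormal frame $e_1,\dots,e_d$ of principal directions at $y$, with principal curvatures $\lambda_1,\dots,\lambda_d$. Put

$$Q(\xi)=\lambda_1\xi_1^2+\dots+\lambda_d\xi_d^2 .$$

Let $\Phi_y(x)$ be the cubic Taylor polynomial of the projection to $\mathbb R^d$ of $\exp_y(\sum x_ie_i)$, where $\exp$ is the exponential map of $\partial\Omega$. We use the coordinates

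$$
(x,t)\longmapsto\bigl(\Phi_y(x),\,h(\Phi_y(x))\bigr)+t\,\nu(\Phi_y(x)).\tag{3.3}
$$

The Euclidean metric becomes $dt^2+g_{ab}(x,t)\,dx_a\,dx_b$, with $g_{ab}(0,0)=\delta_{ab}$. Since $x$ agrees with geodesic normal coordinates to third order, the dual form $q=g^{ab}\xi_a\xi_b$ satisfies

$$
q=w+O\bigl(|x|^3+|x||t|+t^2\bigr)|\xi|^2,\qquad w=|\xi|^2+C(x,\xi)+2tQ(\xi).\tag{3.4}
$$

The curvature term $C$ is a quadratic form in $x\wedge\xi$. Consequently $\xi\cdot\partial_xw=0$.

The Laplacian equals $\partial_t^2+\Theta\,\partial_t-L$, where $\Theta=\frac12g^{ab}\partial_tg_{ab}$ and $L$ is the nonnegative Laplace–Beltrami operator of $g(\cdot,t)$. Consider the operators $\Lambda$ and $M$ of the domains $\Omega_t=\{X\in\Omega:\operatorname{dist}(X,\partial\Omega)>t\}$. For harmonic functions $f_1,f_2$ we have

$$\partial_tf_i=-\Lambda f_i,\qquad \int_{\Omega_t}f_1\bar f_2=\int_{\partial\Omega_t}(Mf_1)\bar f_2 .$$

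Differentiate these identities in $t$. Since $\Lambda$ is self-adjoint and $\Theta$ is the logarithmic derivative of the area element, we obtain the main equations

$$
\Lambda^2-\partial_t\Lambda-\Theta\Lambda=L,\qquad
\Lambda M+M\Lambda-\partial_tM-\Theta M=1.\tag{3.5}
$$

The first is the Riccati equation of [LU].

Let $\sigma,m,\tau$ be the symbols of $\Lambda,M,M^{-1}$. Symbols are composed by the rule

$$f\#g=\sum_\alpha\frac{1}{\alpha!}\,\partial_\xi^\alpha f\;D_x^\alpha g,\qquad D_x=-i\partial_x .$$

Equations (3.5) and $m\#\tau=1$ determine the homogeneous components of $\sigma,m,\tau$ recursively, starting from $\sigma_1=q^{1/2}$. At each step one divides or multiplies by $2q^{1/2}$.

**Lemma 3.1.** *On the sphere $|\xi|=1$, the function $a_{1-j}(0,\xi)$ is a polynomial in $\xi$ and in the derivatives of the $g_{ab}$ at $(0,0)$, with universal coefficients in $\mathbb Z[\frac12,i]$.*

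*Proof.* Consider the ring generated by $\frac12$, $i$, the $\xi_a$, $q^{\pm1/2}$ and all derivatives of $g_{ab}$ and $g^{ab}$. It contains $\Theta$ and the symbol of $L$, and it is stable under $\partial_x$ and $\partial_t$.

It is also stable under $\partial_\xi^\alpha/\alpha!$. To see this, expand $q(\xi+\eta)^{s/2}$ in powers of $\eta$ and use $\binom{s/2}{l}\in\mathbb Z[\frac12]$ for $s\in\mathbb Z$.

By the recursion, all components of $\sigma,m,\tau$ lie in this ring. At the origin $q=|\xi|^2$, and the derivatives of $g^{ab}$ are integer polynomials in those of $g_{ab}$. ∎

Define power series $b,\tilde b\in\mathbb Z[\frac12][[z]]$ by

$$
b^2-z\,(b-3zb')=1,\quad b(0)=1,\qquad \tilde b=\frac1{b-3zb'}=\frac z{b^2-1}.\tag{3.6}
$$

Their first terms are

$$b=1+\tfrac12z-\tfrac58z^2+\tfrac{15}8z^3+\dots,\qquad \tilde b=1+z+\dots$$

Let $c_j$ be the coefficient of $z^j$ in $b$ if $A=\Lambda$, and in $\tilde b$ if $A=\frac12M^{-1}$.

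Up to normalization, $b$ is the asymptotic series of the logarithmic derivative of the Airy function. The next lemma is a formal version, at complex covectors, of the appearance of Airy quotients at glancing rays in the work of Melrose [M] and Taylor [Ta].

**Lemma 3.2.** *On the sphere $|\xi|=1$ we have*

$$a_{1-j}(0,\xi)=c_j\,Q(\xi)^j+R_j(\xi),\tag{3.7}$$

*where $R_j$ is a polynomial of degree less than $2j$.*

*Proof.* Put $\rho=|\xi|$ and expand all symbols in Taylor series in $(x,t)$. They become formal sums of monomials $x^\alpha t^l\xi^\beta\rho^s$, $s\in\mathbb Z$. For given $\alpha$, $l$ and order $|\beta|+s$, only finitely many monomials occur. Give such a monomial the weight

$$3|\beta|+2s-|\alpha|-2l,$$

and let $\mathcal S^v$ be the space of symbols that can be written with monomials of weight at most $v$.

The operators $\partial_\xi$, $\partial_x$, $\partial_t$ map $\mathcal S^v$ into $\mathcal S^{v-1}$, $\mathcal S^{v+1}$, $\mathcal S^{v+2}$ respectively. Hence $\mathcal S^v\#\mathcal S^{v'}\subset\mathcal S^{v+v'}$.

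Up to terms of lower weight, $\partial_\xi^\alpha$ acts on a monomial as $\xi^\alpha(\rho^{-1}\partial_\rho)^{|\alpha|}$. The terms of $f\#g$ with $|\alpha|=l$ therefore add up, modulo lower weight, to $\frac1{l!}(\rho^{-1}\partial_\rho)^lf\cdot(\xi\cdot D_x)^lg$. It follows that

$$
f\#g\equiv fg \pmod{\mathcal S^{v+v'-1}}\qquad\text{if }f\in\mathcal S^v,\ \ g\in\mathcal S^{v'},\ \ \xi\cdot\partial_xg=0.\tag{3.8}
$$

By (3.4), $w\in\mathcal S^4$, and both $q$ and the full symbol of $L$ are congruent to $w$ modulo $\mathcal S^3$. The binomial series gives $w^{s/2}\in\mathcal S^{2s}$ and $q^{s/2}-w^{s/2}\in\mathcal S^{2s-1}$. Also $\Theta\in\mathcal S^0$.

Put $z=Qw^{-3/2}$. This symbol has order $-1$ and lies in $\mathcal S^0$. Define

$$
\sigma^0=w^{1/2}b(z)\in\mathcal S^2,\qquad m^0=\frac{1}{2w^{1/2}\,\tilde b(z)}\in\mathcal S^{-2},\qquad \tau^0=2w^{1/2}\,\tilde b(z)\in\mathcal S^2 .
$$

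All three are functions of $w$ and $Q$. So they are annihilated by $\xi\cdot\partial_x$, and $\partial_t$ acts on them as $2Q\,\partial_w$. We have $m^0=\partial_w\sigma^0$. Equation (3.6) gives the first of the identities

$$(\sigma^0)^2-\partial_t\sigma^0=w,\qquad 2\sigma^0m^0-\partial_tm^0=1,\qquad m^0\tau^0=1.\tag{3.9}$$

The second is the derivative of the first with respect to $w$, and the third holds by definition.

Let $\delta=\sigma-\sigma^0$. By (3.5), (3.8) and (3.9),

$$\sigma^0\#\delta+\delta\#\sigma^0+\delta\#\delta-\partial_t\delta-\Theta\delta\in\mathcal S^3 .$$

The principal part $\delta_1=q^{1/2}-w^{1/2}$ lies in $\mathcal S^1$. For $j\ge1$, the component of order $2-j$ of the last expression is $2q^{1/2}\delta_{1-j}$ plus terms involving only the preceding components of $\delta$. If those components lie in $\mathcal S^1$, these terms lie in $\mathcal S^3$, and so $\delta_{1-j}\in\mathcal S^1$. Thus $\sigma-\sigma^0\in\mathcal S^1$.

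Next, $\delta'=m-m^0$ satisfies

$$\sigma\#\delta'+\delta'\#\sigma-\partial_t\delta'-\Theta\delta'\in\mathcal S^{-1},$$

and the same induction gives $\delta'\in\mathcal S^{-3}$. Then $m\#(\tau-\tau^0)\in\mathcal S^{-1}$, and one more induction gives $\tau-\tau^0\in\mathcal S^1$.

Finally put $x=t=0$. A monomial $\xi^\beta\rho^s$ of order $1-j$ has weight $|\beta|+2-2j$. If this weight is at most $1$, then $|\beta|<2j$. Setting $\rho=1$ gives (3.7). ∎

## 4. Reduction modulo a prime

**Lemma 4.1.** *Let $p>5$ be a prime with $p\equiv5\pmod 6$. Among any $p$ consecutive positive integers there are an even $j$ and an odd $j$ such that $c_j\not\equiv0\pmod p$.*

*Proof.* Put $D=(p-5)/6$. Define $\varphi=\sum_{l=0}^D\varphi_lz^l\in\mathbb F_p[z]$ by

$$\varphi_0=1,\qquad 24(l+1)\varphi_{l+1}=-(6l+1)(6l+5)\varphi_l .$$

Then $\varphi_D\ne0$. Since $6D+5=p$, the recursion also holds for $l=D$ with $\varphi_{D+1}=0$. Therefore

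$$9(z^2\varphi')'+6\varphi'+\tfrac54\varphi=0 .$$

For $B=1+\frac z2+3z^2\varphi'/\varphi$, direct substitution gives

$$B^2-z(B-3zB')-1=\frac{z^2}{\varphi}\Bigl(9(z^2\varphi')'+6\varphi'+\tfrac54\varphi\Bigr)=0 .$$

The first equation of (3.6) has only one solution in $\mathbb F_p[[z]]$ with constant term $1$. Hence, modulo $p$,

$$b=\frac\psi\varphi,\qquad \tilde b=\frac{z\varphi^2}{\psi^2-\varphi^2},\qquad\text{where }\ \psi=\Bigl(1+\frac z2\Bigr)\varphi+3z^2\varphi' .$$

The polynomial $\psi$ has degree $D+1$ and leading coefficient $(\frac12+3D)\varphi_D=-2\varphi_D$.

Let $f$ be the even or the odd part of $b$ or of $\tilde b$, modulo $p$. We claim that $f$ is not a polynomial. In the case of $b$, the rational function $f$ has at most a simple pole at infinity, while its Taylor series contains $-\frac58z^2$ or $\frac{15}8z^3$. In the case of $\tilde b$, it vanishes at infinity, while its Taylor series contains $1$ or $z$.

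Now $f$ is a quotient of polynomials of degree at most $4D+4\le p$. Its Taylor coefficients of index greater than $p$ therefore satisfy a linear recursion of order at most $p$. If $p$ consecutive coefficients of positive index vanished, all later ones would vanish, and $f$ would be a polynomial. ∎

In the next two lemmas, $d\ge3$ and $p\ge3d+8$ is a prime. For a positive integer $l$, put $\varepsilon(l)=1$ if $l$ is odd and $\varepsilon(l)=2$ if $l$ is even. Let $\varepsilon=\varepsilon(d)$ and

$$
N_1=\frac{\varepsilon p-d+2}2,\qquad N=\frac{\varepsilon p^2-d+2}2,\qquad \kappa=\frac{d-\varepsilon}2,\qquad \gamma=\Bigl(\frac{p-1}2,\dots,\frac{p-1}2,0,0\Bigr)\in\mathbb Z^d.\tag{4.1}
$$

Then $N_1<p$ and $N=pN_1+|\gamma|$.

We write $u_i=\xi_i^2$ and $(s)_l=s(s+1)\cdots(s+l-1)$. A monomial in $\xi$ with an odd exponent has mean zero, and

$$
\langle u^\alpha\rangle=\frac{\prod_i(\frac12)_{\alpha_i}}{(\frac d2)_{|\alpha|}}=\frac{\prod_i 1\cdot3\cdots(2\alpha_i-1)}{d(d+2)\cdots(d+2|\alpha|-2)}.\tag{4.2}
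$$

Let $\mathbb F$ be a field of characteristic $p$. Define a linear functional $E$ on $\mathbb F[u_1,\dots,u_d]$ by $E(u^\beta)=\prod_i(\frac12)_{\beta_i}$.

**Lemma 4.2.** *For every monomial $G(\xi)$ of degree at most $2N$, the number $p^{\kappa+1}\langle G\rangle$ is $p$-integral. Let $T$ be the $\mathbb F$-linear functional on polynomials of degree at most $2N$ obtained by reducing these numbers modulo $p$. Then:*

1. *$T(G)=0$ if $\deg G<2N$;*
2. *there is a constant $C_0\ne0$ such that $T\bigl(u^\gamma F(u_1^p,\dots,u_d^p)\bigr)=C_0\,E(F)$ for all forms $F$ of degree $N_1$.*

*Proof.* Let $|\alpha|\le N$, and let $l_i$ be the number of multiples of $p$ among $1,3,\dots,2\alpha_i-1$. Then $2\alpha_i+1\le(2l_i+1)p$. With $l=\sum l_i$, this gives

$$d+2|\alpha|-2<(2l+d)p .$$

The factors of the last denominator in (4.2) that are divisible by $p$ thus have the form $sp$, where $s\equiv d\pmod 2$ and $\varepsilon\le s\le2l+d-2$. There are at most $l+\kappa$ of them.

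The least positive multiple of $p^2$ with the parity of $d$ is $\varepsilon p^2=d+2N-2$. So no factor is divisible by $p^2$ when $|\alpha|<N$, and exactly one is when $|\alpha|=N$. No factor is divisible by $p^3$.

The $p$-adic valuation of $\langle u^\alpha\rangle$ is therefore at least $-\kappa$ for $|\alpha|<N$, and at least $-\kappa-1$ for $|\alpha|=N$. This proves the integrality and (1).

Now let $\alpha=p\beta+\gamma$ with $|\beta|=N_1$, so that $|\alpha|=N$. The denominator has $(\varepsilon p-\varepsilon)/2+1=N_1+\kappa$ factors divisible by $p$. Hence $(\frac d2)_N$ has valuation $N_1+\kappa+1$.

Since $\gamma_i\le(p-1)/2$, the factors of $(\frac12)_{p\beta_i+\gamma_i}$ divisible by $p$ are exactly the numbers $p(\frac12+s)$ with $0\le s<\beta_i$. Their product is $p^{\beta_i}(\frac12)_{\beta_i}$. By Wilson's theorem, the product of the other factors is congruent to $(-1)^{\beta_i}(\frac12)_{\gamma_i}$, which is nonzero modulo $p$. Thus (2) holds, with $C_0$ the residue of

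$$(-1)^{N_1}\,p^{N_1+\kappa+1}\prod_i(\tfrac12)_{\gamma_i}\Big/(\tfrac d2)_N .\qquad∎$$

**Lemma 4.3.** *Let $\ell$ be a linear form in $u_1,\dots,u_d$ over $\mathbb F$. Suppose that its coefficients take the distinct values $\theta_1,\dots,\theta_r$ with multiplicities $m_1,\dots,m_r$, and that*

$$\varepsilon(m_1)+\dots+\varepsilon(m_r)>\varepsilon(d).\tag{4.3}$$

*Then $E(\ell^{N_1-1}u_i)\ne0$ for some $i$.*

*Proof.* Let $U_a$ be the sum of the variables with coefficient $\theta_a$, so that $\ell=\sum\theta_aU_a$. Write $\partial_a=\partial/\partial U_a$. The definition of $E$ gives $E(u_iF)=E(u_i\,\partial F/\partial u_i+\frac12F)$. Hence, for $F\in\mathbb F[U_1,\dots,U_r]$,

$$E(U_aF)=E\bigl(U_a\partial_aF+\tfrac{m_a}2F\bigr).\tag{4.4}$$

In particular $E(U^\beta)=\prod_a(m_a/2)_{\beta_a}$. Since $N_1-1+d/2=\varepsilon p/2$, summing (4.4) over $a$ gives

$$E\bigl((U_1+\dots+U_r)F\bigr)=0\quad\text{for forms }F\text{ of degree }N_1-1.\tag{4.5}$$

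Call a form $F\in\mathbb F[U]$ *null* if $E(FG)=0$ for all forms $G\in\mathbb F[U]$ of degree $N_1-\deg F$. If the lemma fails, then $\ell^{N_1-1}$ is null.

Suppose that $\ell^j$ is null, where $1\le j\le N_1-1$. Let $G$ be a form of degree $N_1-j-1$, and put $F=\ell^jG$. For $a\ne b$, computing $E(U_aU_bF)$ by (4.4) in two ways yields

$$E\bigl(U_aU_b(\partial_a-\partial_b)F\bigr)=\tfrac12E\bigl((m_bU_a-m_aU_b)F\bigr).$$

All terms divisible by $\ell^j$ contribute zero. What remains is

$$j(\theta_a-\theta_b)\,E(U_aU_b\,\ell^{j-1}G)=0 .$$

As $0<j<p$, we get $E(U_aU_b\,\ell^{j-1}G)=0$ for $a\ne b$. By (4.5) the same holds for $a=b$. Thus $\ell^{j-1}$ is null.

By descent, the constant $1$ is null. This means that $\prod_a(m_a/2)_{\beta_a}=0$ whenever $|\beta|=N_1$. But $(m_a/2)_{\beta_a}\ne0$ in $\mathbb F$ for

$$0\le\beta_a\le\tfrac12\bigl(\varepsilon(m_a)p-m_a\bigr).$$

By (4.3), the sum of these upper bounds is at least $N_1$. So some $\beta$ with $|\beta|=N_1$ gives a nonzero product, a contradiction. ∎

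We also have to reduce all derivatives of the boundary modulo a single prime. This is made possible by a known fact of Ritt–Kolchin differential algebra (see [Tr]). We include its short proof.

**Lemma 4.4.** *Let $\mathcal R\subset\mathbb C[[y_1,\dots,y_d]]$ be the ring generated over $\mathbb Z$ by finitely many series $f_1,\dots,f_s$ and all their derivatives, and let $0\ne\delta\in\mathcal R$. For all but finitely many primes $p$ there is a homomorphism of $\mathcal R$ to a field of characteristic $p$ that does not annihilate $\delta$.*

*Proof.* Arrange the derivatives $\partial^\alpha f_i$ in a sequence $v_1,v_2,\dots$, using the lexicographic order of $(|\alpha|,i,\alpha)$. This order is compatible with differentiation. Call a term *dependent* if it is algebraic over the field generated over $\mathbb Q$ by the preceding terms.

A dependent term $v$ satisfies an equation $F(v)=0$ with $F'(v)\ne0$, where the coefficients of $F$ are integer polynomials in the preceding terms. Apply $\partial^\beta$, $\beta\ne0$, to this equation. We find that $F'(v)\,\partial^\beta v$ is an integer polynomial in the terms preceding $\partial^\beta v$.

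By Dickson's lemma, there are finitely many dependent terms of which all other dependent terms are derivatives. Let $S$ be the product of $\delta$ and of the corresponding elements $F'(v)$. Choose $l$ so large that these finitely many terms occur among $v_1,\dots,v_l$ and $S\in\mathbb Z[v_1,\dots,v_l]$. Put $\mathcal B=\mathbb Z[v_1,\dots,v_l,1/S]$.

For $j>l$, the term $v_j$ either belongs to $\mathcal B[v_{l+1},\dots,v_{j-1}]$ or is transcendental over this ring. Hence $\mathcal R[1/S]$ is a polynomial ring over $\mathcal B$, and it maps onto $\mathcal B$.

By the Nullstellensatz, the finitely generated ring $\mathcal B$ maps to a number field. The image can be reduced modulo a prime above $p$ for all but finitely many $p$. Since $\delta$ is invertible in $\mathcal R[1/S]$, its image is nonzero. ∎

## 5. Proof of Theorems 1 and 2

Suppose that the kernel of $A$ is log-free at every point of $U$. On an open dense subset of $U$ the multiplicities of the principal curvatures are locally constant. Let $y_0$ be a point of this subset. In a neighbourhood $V\subset U$ of $y_0$, the distinct principal curvatures $\mu_1,\dots,\mu_r$ are smooth, they have constant multiplicities $m_1,\dots,m_r$, and there is a smooth principal frame.

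We claim that (4.3) fails for these multiplicities. Assume that it holds.

Use the coordinates (3.3) at every $y\in V$. Consider the following finite collection of smooth functions of $y$:

$$\tfrac12,\quad i,\quad h,\quad (1+|\nabla h|^2)^{-1/2},\quad \mu_1,\dots,\mu_r,\quad\text{the coefficients of }\Phi_y .$$

By the chain rule, every derivative of $g_{ab}$ at $(0,0)$ is an integer polynomial in these functions and their derivatives. Let $\mathcal R$ be the ring generated by the Taylor series at $y_0$ of these functions and of all their derivatives. Any polynomial identity between them that holds on $V$ also holds in $\mathcal R$.

By Lemma 3.1, $a_{1-j}(0,\xi)-c_jQ^j$ is represented on the sphere by a polynomial whose coefficients define elements of $\mathcal R$. Take its remainder on division by $|\xi|^2-1$, regarded as a monic polynomial in $\xi_d$. The remainder depends only on the restriction to the sphere, and the division does not increase the total degree. By Lemma 3.2, applied at each $y\in V$, the remainder has degree less than $2j$. So we may assume in (3.7) that

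$$R_j\in\mathcal R[\xi],\qquad\deg R_j<2j .$$

Apply Lemma 4.4 with $\delta=\prod_{a<b}(\mu_a-\mu_b)$. We obtain a prime $p\ge3d+8$ with $p\equiv5\pmod6$, and a homomorphism $f\mapsto\bar f$ of $\mathcal R$ to a field $\mathbb F$ of characteristic $p$, such that the $\bar\mu_a$ are distinct. Their $p$-th powers are then distinct too. Lemma 4.3, applied to $\ell=\sum_i\bar\lambda_i^{\,p}u_i$, gives an index $i_0$ with

$$E(\ell^{N_1-1}u_{i_0})\ne0 .$$

Put $J=p(N_1-1)$. By Lemma 4.1 there is an integer $j$ such that

$$J-p<j\le J,\qquad j\equiv n\pmod2,\qquad c_j\not\equiv0\pmod p .$$

Consider the form

$$G=Q^{J-j}\,u^\gamma\,u_{i_0}^p .$$

Its degree in $\xi$ is $2N-2j$. Since $p\ge3d+8$, we have

$$3j>\tfrac32\,p\,(\varepsilon p-d-2)\ge\varepsilon p^2+3=2N+n .$$

Thus $\deg G\le j-n$, and both numbers are even. Condition (3.2) therefore applies to $G$ at every $y\in V$. It gives the identity

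$$c_j\,\langle Q^Ju^\gamma u_{i_0}^p\rangle+\langle R_jG\rangle=0\quad\text{in }\mathcal R\otimes\mathbb Q.\tag{5.1}$$

Multiply (5.1) by $p^{\kappa+1}$. By Lemma 4.2, both terms then lie in $\mathcal R\otimes\mathbb Z_{(p)}$, so we can map them to $\mathbb F$. The second term maps to zero, because $\deg(R_jG)<2N$. In characteristic $p$ we have $\bar Q^J=\ell(u_1^p,\dots,u_d^p)^{N_1-1}$. By Lemma 4.2 (2), the first term maps to

$$\bar c_j\,C_0\,E(\ell^{N_1-1}u_{i_0})\ne0 .$$

This contradiction proves the claim. Hence $\sum_a\varepsilon(m_a)\le\varepsilon(d)$ on an open dense subset of $U$.

If $n$ is odd, then $\varepsilon(d)=2$. So either $r=1$, or $r=2$ and both multiplicities are odd. The ordered principal curvatures are continuous, so this alternative persists at all points of $U$. Theorem 2 is proved.

If $n$ is even, then $\varepsilon(d)=1$ and $r=1$. By continuity all points of $U$ are umbilic. A connected totally umbilic hypersurface lies in a sphere or a hyperplane. Thus each of conditions (1) and (2) of Theorem 1 implies (3).

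For the converse, note that by (3.5) the symbols depend only on the germ of the domain. For a half-space the symbol of $\Lambda$ is $|\xi|$ and that of $M^{-1}$ is $2|\xi|$, so both kernels are log-free.

For spheres we may take the radius to be $1$. Let $\Lambda_0$ be the Dirichlet-to-Neumann operator of the unit ball. It multiplies spherical harmonics of degree $l$ by $l$, and its kernel off the diagonal is a constant multiple of $|x-y|^{-n}$. Separation of variables gives, modulo smoothing operators,

- $\Lambda=\Lambda_0$ and $M^{-1}=2\Lambda_0+n$ on the inner side of the sphere;
- $\Lambda=\Lambda_0+n-2$ and $M^{-1}=2\Lambda_0+n-4$ on the outer side.

All these kernels are log-free. This completes the proof of Theorem 1. The Corollary follows, because a compact connected totally umbilic hypersurface is a sphere. ∎

## 6. Proof of Theorem 3

We use the basic properties of semialgebraic sets and functions [BCR]. Under the hypothesis, $\Omega$ is semialgebraic. Limits and derivatives of semialgebraic functions are semialgebraic, and $P$ is a normal derivative of the Green function. Hence one of the boundary kernels (2.2) is semialgebraic. So is the kernel $k(0,x)$ of the corresponding operator $A$ in the chart (3.3) at any given boundary point.

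It suffices to show that this point is umbilic. Suppose that $\lambda_1\ne\lambda_2$, and put

$$x=r(\cos\phi,\sin\phi,0,\dots,0),\qquad\zeta=e^{i\phi}.$$

A semialgebraic function of $r$ has a Puiseux expansion at $0$. So the logarithmic terms of (3.1) vanish on these rays, and

$$r^nk(0,x)\sim W(r,\zeta)=\sum_{j\ge0}W_j(\zeta)\,r^j .$$

Let $Y$ be a harmonic form of degree $l$. By Bochner's formula [SW, Ch. IV], the symbol $Y(\xi)|\xi|^{1-j-l}$, cut off radially near $\xi=0$, contributes to the kernel

$$Y(x/|x|)\,|x|^{j-n}\,(\omega+\omega'\log|x|)$$

modulo a smooth function. For $l=2j$ we have $\omega'=0$, and $\omega$ equals

$$\omega_j=(-1)^j\,2^{1-j}\pi^{-d/2}\,\frac{\Gamma\bigl(\frac{n+j}2\bigr)}{\Gamma\bigl(\frac{3j-1}2\bigr)} .$$

By Lemma 3.2, $a_{1-j}$ contains only spherical harmonics of degree at most $2j$. Its harmonic component of degree $2j$ is congruent to $c_jQ^j$ modulo $|\xi|^2$. The smooth remainders contribute to $W_j$ only Laurent polynomials of degree at most $j-n$.

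Thus $W_j$ is a Laurent polynomial in $\zeta$ of degree at most $2j$. Its coefficient of $\zeta^{2j}$ is found by evaluating the top harmonic at the isotropic vector $(\frac12,\frac1{2i},0,\dots,0)$, and it equals

$$\omega_j\,c_j\Bigl(\frac{\lambda_1-\lambda_2}4\Bigr)^j.\tag{6.1}$$

The function $r^nk(0,x)$ satisfies a nonzero polynomial equation over $\mathbb C[r,\zeta]$, and so does its expansion $W$. Substitute $r=z\eta^2$ and $\zeta=1/\eta$. Then $W$ becomes an element of $\mathbb C[\eta][[z]]$. Multiply the equation by the power of $\eta$ that makes it a polynomial not divisible by $\eta$, and put $\eta=0$. We find that the power series in $z$ with coefficients (6.1) is algebraic.

Take the even part of this series, rescale $z$, and divide by $\omega_0$. It follows that

$$\sum_{l\ge0}\frac{(\frac n2)_l}{(-\frac12)_{3l}}\;c_{2l}\,z^{2l}\in\mathbb Q[[z]]\tag{6.2}$$

is algebraic over $\mathbb C(z)$, and hence over $\mathbb Q(z)$. By Eisenstein's theorem, only finitely many primes divide the denominators of its coefficients.

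On the other hand, let $p>5$ be any prime with $p\equiv5\pmod6$. The $p$-adic valuation of $(\frac n2)_l/(-\frac12)_{3l}$ is

$$-\frac{2l}{p-1}+O(\log l),$$

which is negative for large $l$. By Lemma 4.1, $c_{2l}$ is a $p$-adic unit for infinitely many $l$. So $p$ divides a denominator in (6.2). There are infinitely many such primes, a contradiction.

Hence every point of $\partial\Omega$ is umbilic, and every component of $\partial\Omega$ is a sphere. ∎
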